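\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Bd}{\mathrm{Bd}}

\title[Peano Curves without Triple Points]{Peano Curves without Triple Points:\\ Two-Factors and a Non-Borel Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which continua can be traced by a curve that visits no point more than twice? We show that the class of such continua is complete analytic, for closed and for open curves. So it has no Borel characterization, and this is so already for planar Eulerian graph-like continua of order at most three. For arbitrary continua of order at most three we determine exactly when a closed curve of this kind exists: the continuum must have a topological $2$-factor. This holds whenever there is no cut point.
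\end{abstract}

\maketitle

\section{Introduction}

By the Hahn--Mazurkiewicz theorem, every locally connected continuum is a continuous image of the circle. It is an old problem to decide how close to injective such a parametrization can be. It starts with Hilbert's observation that the square can be filled by a curve visiting each point at most three times. Versions of it were studied by N\"obeling \cite{Nob}, Harrold \cite{Har}, Ward \cite{Ward}, and Bula, Nikiel and Tymchatyn \cite{BNT}. See \cite[Chapter~1]{GP} for its history.

One way to limit repetition is to ask that every edge be traversed only once. Recall that a continuum is \emph{graph-like} if it has a closed zero-dimensional set of \emph{vertices} whose complement is a topological sum of open intervals, the \emph{edges}. Espinoza, Gartside and Pitz \cite{EGP} proved that a graph-like continuum has an Eulerian loop if and only if all its edge cuts are even, and if and only if its edges can be partitioned into circles. Here the criteria for finite graphs survive unchanged.

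The other way is to bound the number of visits to each point. A map is \emph{at most two-to-one} if it has no \emph{triple point}, that is, no value with three or more preimages. The only injective image of the circle is the circle, so two is the first bound of interest. It is classical that square-filling curves have triple points (see \cite{DM} for refinements). For finite graphs the problem is one of matching theory. For example, a connected cubic graph is an at most two-to-one image of the circle exactly when it has a perfect matching, and Tutte's theorem then gives a criterion in terms of separators and parity. In view of \cite{EGP} one would expect such a criterion to extend to graph-like continua.

We show that it does not. Triple points can be forced in dimension one by a mechanism, akin to Sperner's lemma, which has no counterpart in finite graphs. We describe this mechanism exactly for continua of order at most three. We then use it to prove that the general problem has no Borel solution.

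\subsection{The Main Theorems}

A \emph{continuum} is a non-degenerate compact connected metric space. The \emph{order} of a point is the least $n$ such that the point has arbitrarily small open neighborhoods with at most $n$ boundary points. A continuum is \emph{subcubic} if all its points have order at most $3$. It need not be graph-like. A \emph{circle} is a copy of $S^1$. A \emph{triod} is a union of three arcs, the \emph{legs}, which share one endpoint, the \emph{center}, and are otherwise disjoint. The other three endpoints are the \emph{tips}.

Call a (possibly empty) family $\C$ of pairwise disjoint circles in $X$ a \emph{$2$-factor} if for every triod $Y\subseteq X$ and every open set $U\supseteq Y$ there is a triod in $U$, with the same tips as $Y$, whose center lies in $\bigcup\C$.

\begin{theorem*}[A]
For a subcubic continuum $X$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
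\item $X$ is an at most two-to-one continuous image of $S^1$, and
\item $X$ has a $2$-factor.
\end{enumerate}
Further, both hold if $X$ has no cut point.
\end{theorem*}

Condition (ii) asserts the existence of an infinite object. Our second theorem shows that this cannot be avoided. A \emph{tree} on $\N$ is a non-empty set of finite sequences of natural numbers closed under initial segments. Trees carry the product topology, and spaces of continua carry the Hausdorff metric.

\begin{theorem*}[B]
There is a continuous map $T\mapsto X_T$ from trees on $\N$ to subcontinua of the plane such that every $X_T$ is subcubic, graph-like and Eulerian, and the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T$ has an infinite branch,
\item $X_T$ is an at most two-to-one continuous image of $S^1$, and
\item $X_T$ is an at most two-to-one continuous image of $[0,1]$.
\end{enumerate}
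Consequently, among the subcontinua of the Hilbert cube, the at most two-to-one images of $S^1$ form a complete analytic set, and so do those of $[0,1]$.
\end{theorem*}

So no Borel condition, and no coanalytic one, characterizes these images, even among planar subcubic Eulerian graph-like continua. In particular there is no characterization by a countable, or Borel, list of forbidden subcontinua, because containing a copy of a member of such a list is an analytic property. Theorem~(B) applies to every class of continua that contains the $X_T$. Theorem~(A), on the other hand, is confined to order at most three, and we do not obtain a structural criterion for higher orders.

Section~\ref{sec:cells} develops the decompositions we use. Theorem~(A) is proved in Section~\ref{sec:A} and Theorem~(B) in Section~\ref{sec:B}. Several ingredients come from earlier work. Building a loop as a limit of Euler tours of finite graphs is the method of \cite{BNT,EGP,GP}. The parity count in Proposition~\ref{prop:nec} is modelled on the usual proof of Sperner's lemma. The last assertion of Theorem~(A) extends Petersen's theorem, and uses Sch\"onberger's form of it \cite{Sch}. The necklaces in Section~\ref{sec:B} are copies of the space $X_Q$ of \cite[Example~4]{EGP}.

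\subsection{Examples}

\subsubsection*{Example 1.} In a finite connected graph of maximum degree $3$, a $2$-factor in our sense is a family of disjoint cycles covering the vertices of degree $3$. Doubling all other edges gives a graph with degrees $2$ and $4$, and an Euler tour of that graph gives the loop promised by Theorem~(A).

\subsubsection*{Example 2.} Start with a triod, and repeatedly replace every vertex of degree $3$ by a triangle. The inverse limit $H$ is a subcubic graph-like continuum. It looks like the Sierpi\'nski triangle with each junction point stretched to an edge, and with three pendant edges.

Now insert a \emph{lock} in the middle of every edge of $H$. This is a $4$-cycle $pvqv'$, attached to the two halves of the edge at $p$ and $q$, with pendant edges at $v$ and $v'$. The locks are disjoint circles, and they cover every point at which three edges meet. So there is no obstruction of the kind seen in finite graphs.

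Nevertheless every loop onto this space has a triple point. A $2$-factor must cover each $v$ and $v'$, so it contains all the locks, and then it has no room for another circle. But a triod whose tips are the three endpoints of $H$ cannot have its center on a lock.

\subsubsection*{Example 3.} Double every edge of $H$. The result, $2H$, is an Eulerian graph-like continuum in which all points have order at most $4$. A finite Eulerian graph with degrees at most $4$ has an Eulerian loop without triple points. So does an Eulerian Freudenthal compactification of a graph with degrees at most $4$, since by a theorem of Georgakopoulos \cite{Geo} the loop can be chosen to visit each end once. In contrast, every Eulerian loop of $2H$ has a triple point. We prove this after Proposition~\ref{prop:nec}.

\section{Properties and Decompositions of Subcubic Continua}\label{sec:cells}

Throughout this section and the next, $X$ is a subcubic continuum. Since $X$ has a base of open sets with finite boundary, all its subcontinua are locally connected. Hence their connected relatively open subsets are arc-connected; see \cite[Chapters 8 and 10]{Nad}. Finite graphs may have multiple edges.

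\subsection{Ports, Cells and Medians}

A point $p$ is a \emph{local cut point} if $U\setminus\{p\}$ is disconnected for some connected open $U\ni p$. A \emph{port} is a local cut point of order $2$. If $p$ is a port and $U\ni p$ is small, open and connected, then $U\setminus\{p\}$ has exactly two components. We call their germs at $p$ the two \emph{sides} of $p$. An arc with $p$ as an inner point passes from one side to the other, since otherwise $p$ would be the center of a triod.

A \emph{cell} is the closure $K$ of a connected open set $V$ whose boundary consists of one, two or three ports, each with one side in $V$ and the other side outside $K$. These are the \emph{ports of $K$}. None of them is an inner point of an arc in $K$. If $K$ has three ports, a \emph{median} of $K$ is the center of a triod in $K$ whose tips are these ports.

\begin{lemma}\label{lem:triod}
Let $K$ be a cell.
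\begin{enumerate}[label=(\alph*)]
\item If $K$ has three ports, then every arc in $K$ joining two of them contains a median of $K$.
\item Let $Y$ be a triod with center in $K$ and no tip in the interior of $K$. Then $K$ has three ports, and $Y\cap K$ is a triod with these ports as tips. Replacing $Y\cap K$ by any other such triod in $K$ yields a triod with the same tips as $Y$.
\item A circle contains either no port of $K$ or exactly two. In the second case it meets $K$ in an arc joining them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), follow an arc in $K$ from the third port until it first meets the given arc. The meeting point is an inner point of an arc in $K$, so it is not a port. Thus it is a median.

For (b), the center of $Y$ has order $3$, so it is interior to $K$. Each leg therefore contains a port of $K$. There are at most three ports, so each leg contains exactly one. Before that port the leg lies in $K$, and after it the leg stays outside $K$.

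For (c), a circle alternately enters and leaves $K$ at the ports it contains.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\C$ be a family of pairwise disjoint circles in $X$.
\begin{enumerate}[label=(\alph*)]
\item If $\C$ is a $2$-factor, then every cell with three ports has a median in $\bigcup\C$.
\item Suppose the center of every triod lies either in $\bigcup\C$, or in arbitrarily small cells having a port in $\bigcup\C$. Then $\C$ is a $2$-factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be a triod in the cell $K$ whose tips are the ports. Let $U$ be the union of $K$ with three open balls about the ports, having disjoint closures. Any triod in $U$ with the same tips lies in $K$, because after removing its tips it is connected and misses $\Bd(K)$.

(b) Let $Y\subseteq U$ be given, with center outside $\bigcup\C$. Choose a cell $K\subseteq U$ as in the hypothesis which misses the tips of $Y$. By Lemma~\ref{lem:triod} it has three ports and a median in $\bigcup\C$, and we can replace $Y\cap K$ by a triod with that center.
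\end{proof}

To find ports we use a theorem of Whyburn \cite[\S1(i)]{Why}: in a locally connected continuum, every uncountable set of local cut points contains a point of order $2$. A set \emph{separates} $A$ from $B$ if it is disjoint from $A\cup B$ and meets every arc from $A$ to $B$.

\begin{lemma}\label{lem:ports}
If two disjoint non-empty closed sets $A,B\subseteq X$ are separated by $k$ points, then they are separated by at most $k$ ports.
\end{lemma}

\begin{proof}
Let $F$ be a minimal finite separating set and $p\in F$. It suffices to replace $p$ by a port. Call an arc from $A$ to $B$ \emph{admissible} if it avoids $F\setminus\{p\}$. Such arcs exist by minimality. Let $W$ be the complement of $A\cup B\cup(F\setminus\{p\})$, and let $E$ be the set of points of $W$ lying on all admissible arcs. Then $E$ is closed in the open set $W$, it contains $p$, and each of its points can replace $p$.

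Let $q\in E$ and $F'=(F\setminus\{p\})\cup\{q\}$. Let $P$ be the union of the components of $X\setminus F'$ that meet $A$, and $Q$ the union of the others. Every admissible arc lies in $P$ before $q$ and in $Q$ after $q$. So $q$ is a local cut point.

Now let $N$ be a small open neighborhood of $q$ with at most three boundary points. Every admissible arc meets both $\Bd(N)\cap P$ and $\Bd(N)\cap Q$. One of these two sets is a single point, and that point belongs to $E$. Hence $E$ has no isolated point. Being locally compact it is uncountable, and so it contains a port.
\end{proof}

\subsection{Dissections and Limits of Walks}

A \emph{dissection} is a finite non-empty set $S$ of ports such that every component of $X\setminus S$ is the interior of a cell. These are the \emph{cells of $S$}, and their largest diameter is the \emph{mesh}. Each point of $S$ lies in exactly two of them. So there is a connected loopless graph $G(S)$, of maximum degree at most $3$, with the cells as vertices and $S$ as edge set.

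A dissection $S'\supseteq S$ \emph{refines} $S$ if the following holds for every cell $K$ of $S$. For each port $p$ of $K$, the cell of $S'$ in $K$ that contains $p$ has exactly two ports, and the cells obtained from different $p$ are disjoint. We call them the \emph{collars} of $K$. A \emph{defining sequence} is a sequence $(S_n)$ of dissections, each refining the one before, with mesh tending to $0$. The cells of $S_n$ are said to have \emph{level} $n$.

\begin{lemma}\label{lem:dissect}
There are dissections of arbitrarily small mesh, and every dissection has refinements of arbitrarily small mesh.
\end{lemma}

\begin{proof}
Let $S$ be empty or a dissection, and let $0<\varepsilon<\mathrm{diam}(X)$. By Lemma~\ref{lem:ports}, each $x\in X$ has a connected open neighborhood $U_x$ of diameter less than $\varepsilon$ which misses $S\setminus\{x\}$, and whose boundary consists of at most three ports, or at most two if $x\in S$. Choose finitely many $U_x$ covering $X$. Let $R$ consist of $S$ and their boundary points. Form a finite graph whose vertices are the components of $X\setminus R$, in which each $r\in R$ is an edge joining the components containing its two sides.

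Write $d(A)$ for the number of edges leaving a vertex set $A$. For each chosen $U_x$, each component of $U_x\setminus S$ determines a vertex set with $d\le3$. These sets cover the graph. Among all covers by subsets of these sets which satisfy $d\le 3$, take one with least total size. Since
\[
d(A\setminus B)+d(B\setminus A)\le d(A)+d(B),
\]
its members are pairwise disjoint. Split them into the components they induce, which keeps $d\le3$. The edges between different parts form a dissection $S'$ of mesh less than $\varepsilon$. No part contains both sides of a point of $S$, so $S\subseteq S'$.

Finally, by Lemma~\ref{lem:ports} each $p\in S$ can be separated from the complement of a very small neighborhood by two ports, one on each side. Adding these ports to $S'$ cuts off the required collars.
\end{proof}

An \emph{itinerary} for $S$ is a subdivision of $S^1$ into finitely many closed arcs, called \emph{strands}, together with labels. Each division point is labelled by a port in $S$. Each strand is labelled by a cell of $S$ containing the labels of its two ends, and is called a strand \emph{of} that cell. Itineraries for a defining sequence $(S_n)$ are \emph{nested} if division points keep their labels, and each strand of a cell $K$ of level $n$ is divided into at least two strands of equal length, labelled by cells of level $n+1$ in $K$.

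\begin{lemma}\label{lem:limit}
For nested itineraries there is a continuous $f\colon S^1\to X$ which maps every division point to its label and every strand into its cell.
\end{lemma}

\begin{proof}
Let $f_n$ map each strand of level $n$ to a path in its cell between the labels of its ends. For $m\ge n$, the maps $f_m$ and $f_n$ differ by at most the mesh of $S_n$. Let $f$ be their uniform limit.
\end{proof}

\begin{lemma}\label{lem:circles}
Let $(S_n)$ be a defining sequence. Suppose $Z\subseteq\bigcup S_n$ contains none or two of the ports of each cell of each level. Then there is a family $\C$ of pairwise disjoint circles with $\bigcup\C\cap\bigcup S_n=Z$.
\end{lemma}

\begin{proof}
The edges in $Z\cap S_n$ form disjoint cycles of $G(S_n)$. Fix $p\in Z\cap S_m$, and for $n\ge m$ let $D_n$ be the cycle through $p$. Then $D_{n+1}$ arises from $D_n$ by replacing each cell by a path of its subcells, which includes two collars. Running once around each $D_n$ gives nested itineraries, and hence a map $f$. Its image $C_p$ is the intersection over $n$ of the union of the cells on $D_n$.

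If $q\in S_n\setminus Z$, then the collars at $q$ have no port in $Z$, so $q\notin C_p$. Distinct points of $S^1$ eventually lie in strands of distinct non-consecutive cells of $D_n$. Such cells can meet only in ports outside $Z$. So $f$ is injective, and $C_p$ is a circle through $p$. For the same reason, circles $C_p$ and $C_{p'}$ are disjoint unless their cycles eventually agree, in which case they are equal.
\end{proof}

\section{Loops without Triple Points}\label{sec:A}

Theorem~(A) is the combination of Propositions~\ref{prop:nec}, \ref{prop:suf} and~\ref{prop:pet}. In both directions the critical cells are those with three ports $a,b,c$ and exactly three strands, joining $a$ to $b$, $b$ to $c$, and $c$ to $a$. Call such a cell \emph{triangular}.

\subsection{From Loops to Two-Factors}

Let $f\colon S^1\to X$ be a continuous, at most two-to-one surjection. For a dissection $S$, the finite set $f^{-1}(S)$ divides $S^1$ into strands, and each is mapped into a unique cell. So $f$ determines an itinerary.

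For a port $p$ of a cell $K$, count the ends at $p$ of strands of $K$. This number depends only on $p$ and on the side of $p$ in question. It is positive, because $f$ is onto. The numbers for the two sides add up to $2|f^{-1}(p)|\le4$. So either both are odd, and we call $p$ \emph{odd}, or both equal $2$, and we call $p$ \emph{even}. Every cell has none or two odd ports.

\begin{prop}\label{prop:nec}
For any defining sequence $(S_n)$, the continuum $X$ has a $2$-factor whose union meets $\bigcup S_n$ exactly in the odd ports.
\end{prop}

\begin{proof}
Let $\C$ be given by Lemma~\ref{lem:circles} for the set of odd ports. Let $Y$ be a triod in an open set $U$. Choose a cell $K\subseteq U$ of some level which contains the center of $Y$ and none of its tips. By Lemma~\ref{lem:triod}(b), it suffices to show that some median of $K$ lies in $\bigcup\C$. Suppose not.

Call a cell $L\subseteq K$ of any level \emph{major} if it contains a median of $K$. By Lemma~\ref{lem:triod}(b), a major cell has three ports, and its medians are precisely the medians of $K$ that it contains. By Lemma~\ref{lem:triod}(a) and~(c), none of its ports lies in $\bigcup\C$. So its ports are even, and it has exactly three strands. If it is not triangular, then one strand uses both ends at some port, and so at most one pair of distinct ports is joined by strands of the cell.

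\smallskip
\noindent{\bf Links.} Let $L$ be major and let $n$ exceed its level. Form a graph $\Gamma$ from $G(S_n)$ by identifying all cells outside $L$ to one vertex $o$ and deleting loops. It has maximum degree $3$. A cell $L'$ of $\Gamma$ is major if and only if there are three edge-disjoint paths from $L'$ to $o$. Indeed, the legs of a triod give such paths. Conversely, such paths have no common inner vertex, so arcs along them extend a triod joining the ports of $L'$ to one joining the ports of $L$.

Let $M$ consist of $o$ and the major cells of $\Gamma$. Then $|M|\ge2$, and no two edges separate vertices of $M$. Every component $D$ of $\Gamma-M$ sends exactly two edges to $M$. If it sent three or more, then some vertex of $D$ would have three edge-disjoint paths to $M$. No two edges would separate it from $o$, so it would be major by Menger's theorem. If it sent only one, then the other two edges at its neighbor in $M$ would separate that neighbor from the rest of $M$.

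A \emph{link} is either a single edge with both ends in $M$, or the set of all edges incident with a component of $\Gamma-M$. The links partition the edges of $\Gamma$, and each link has exactly two incidences with $M$.

\smallskip
\noindent{\bf Claim 1:} {\it No major cell is triangular.}

Suppose $L$ is major and triangular, and form $\Gamma$ for the next level. Give the three strands of $L$ the colors $e_1,e_2,e_3$, the basis vectors of $\mathbb{F}_2^3$. Strands of the next level inherit these colors. For a port $q$ of a cell $L'$ of $\Gamma$, let $c(q)$ be the sum of the colors of all ends at $q$ of strands of $L'$. If $q$ is interior to $L$, then both cells at $q$ give the same value, because each preimage of $q$ contributes two ends of equal color.

The values at the ports of any cell of $\Gamma$ add up to $0$. Summing over the cells of a component of $\Gamma-M$, we see that the two incidences of a link with $M$ carry the same value. At a vertex of $M$ every value is a sum of two colors, so it lies in the four-element group
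\[
\{0,\ e_1+e_2,\ e_2+e_3,\ e_3+e_1\}.
\]
Each non-zero element occurs once at $o$. The value $e_1+e_2$ occurs at an even number of incidences with $M$, so it occurs an odd number of times at some major cell $L'$. The three values at $L'$ add up to $0$, so they are the three non-zero elements. Hence $L'$ is triangular, and its strands lie in three different strands of $L$.

Repeat the argument with $L'$. We obtain nested triangular major cells shrinking to a point $y$, each having a strand inside each strand of $L$. By compactness, $y$ has a preimage in each strand of $L$. The cell $L'$ is not a collar, so $y$ is not a port of $L$. These three preimages are therefore distinct, a contradiction.

\smallskip
\noindent{\bf Claim 2:} {\it $K$ has at most three medians.}

Form $\Gamma$ for $L=K$ and any later level $n$. If it has $m$ major cells, then it has $3(m+1)/2$ links. Join two links if $f$ visits a port in one and next, among the points of $S_n\cap K$, a port in the other. Since $f$ visits all ports, this gives a connected graph on the links. Choose a spanning tree of it.

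A strand of a non-major cell stays within one link. By Claim~1, the strands of a major cell account for at most one edge of the tree. The arcs of $f$ outside $K$ involve only the three links at $o$, so they account for at most two. Thus
\[
\tfrac32(m+1)-1\le m+2,
\]
that is, $m\le3$. The mesh tends to $0$, so the claim follows.

\smallskip
By Claim~2 there is a major cell $L$ with exactly one median $y$. By Lemma~\ref{lem:triod}(a), its ports $a_1,a_2,a_3$ lie in distinct components $B_1,B_2,B_3$ of $L\setminus\{y\}$. Cut $S^1$ at the preimages of $y,a_1,a_2,a_3$, and consider the resulting open arcs that are mapped into $B_i\setminus\{a_i\}$. They cover this set, and all their ends are at $y$ or $a_i$. Exactly two ends are at the even port $a_i$. At least one is at $y$, since $y\in\overline{B_i}$. By parity at least two are at $y$. Over $i=1,2,3$ this gives six ends at $y$, so $y$ is a triple point. This contradiction completes the proof.
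\end{proof}

We can now justify Example~3. Suppose $2H$ had an Eulerian loop without triple points. Folding each pair of parallel edges together would give an at most two-to-one loop onto $H$ for which every inner point of an edge is even. Choose a defining sequence for $H$ consisting of such points. Every circle contains a point of this sequence, so the $2$-factor of Proposition~\ref{prop:nec} is empty. This is impossible, as $H$ contains a triod.

\subsection{From Two-Factors to Loops}

\begin{prop}\label{prop:suf}
If $X$ has a $2$-factor $\C$, then there is a continuous, at most two-to-one surjection $f\colon S^1\to X$. If $\C\ne\emptyset$, then $f$ can be chosen so that some point has just one preimage.
\end{prop}

\begin{proof}
Give a port $p$ \emph{weight} $w(p)=1$ if $p\in\bigcup\C$, and $w(p)=2$ otherwise. By Lemma~\ref{lem:triod}(c), every cell has none or two ports of weight $1$. We construct a defining sequence with nested itineraries such that
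\begin{itemize}
\item[$(*)$] at each port $p$ of each cell $K$, the strands of $K$ have exactly $w(p)$ ends.
\end{itemize}
So every cell has between one and three strands, and a collar has at most two.

The \emph{incidence graph} of a set of cells has these cells and their ports as vertices, with $w(p)$ parallel edges between a cell and each of its ports $p$. Take any dissection $S_0$. The incidence graph of all its cells is connected and has even degrees. An Euler tour of it is the first itinerary.

Suppose level $n$ has been constructed. By Lemma~\ref{lem:test}(a), each triangular cell of level $n$ has a median on some circle of $\C$. Choose one such median and circle for each of these cells. Let $S_{n+1}$ be a refinement whose mesh is less than $2^{-n}$ and less than the diameters of the chosen circles.

Fix a cell $K$ of level $n$. For each port $p$ of $K$, let $p'$ be the other port of its collar, so $w(p')=w(p)$. Let $G_K$ be the incidence graph of the cells of level $n+1$ in $K$ other than the collars. It is connected, $p'$ has degree $w(p)$, and all other degrees are even.

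We partition the edges of $G_K$ into trails, with one trail from $p'$ to $q'$ for each strand of $K$ from $p$ to $q$. A trail may be a single vertex. We then extend each trail across the collars at both ends, and subdivide and label the strand accordingly. This preserves $(*)$. We use repeatedly that, in a connected graph, left-over edge-disjoint cycles can be inserted one at a time into a given non-empty family of trails.

\smallskip
\noindent{\bf Case 1:} {\it $K$ is not triangular.}

At most two strands of $K$ join distinct ports. Suppose there is such a strand, and choose any path for it. If there is a second, its two ends are the only odd vertices after the edges of the first path are deleted, so it has a path too. The remaining edges decompose into cycles, and we insert them into these paths. If no strand joins distinct ports, give an Euler tour of $G_K$ to one strand. In both situations all other strands receive one-vertex trails. It follows that
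\begin{itemize}
\item[(1)] if $K$ has three strands and is not triangular, then all the pieces of one of these strands are labelled by a collar.
\end{itemize}

\smallskip
\noindent{\bf Case 2:} {\it $K$ is triangular, with ports $a,b,c$.}

For the moment regard each parallel pair in $G_K$ as a single \emph{double edge}. Then $G_K$ has maximum degree $3$, the vertices $a',b',c'$ are leaves, and the edges which are not double form disjoint cycles.

Let $K'$ be the cell of level $n+1$ containing the chosen median of $K$. The corresponding triod gives three edge-disjoint paths from $K'$ to $a',b',c'$. The chosen circle is too large to lie in $K'$, so $K'$ has a port of weight $1$ and lies on one of the disjoint cycles.

Contract each of these cycles to a vertex. There remain three edge-disjoint paths from a contracted vertex to $a',b',c'$. An uncontracted vertex has degree at most $3$, so it lies on at most one of them. Their union therefore contains a tree with leaves $a',b',c'$ whose branch vertex is a contracted cycle $D$.

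Undo the contraction. Each leg of the tree yields two edge-disjoint paths from its leaf to $D$, which together use both copies of each double edge on the leg and both halves of each cycle on it. The three legs reach $D$ in distinct vertices, which divide $D$ into three paths. Combining these gives edge-disjoint paths from $a'$ to $b'$, from $b'$ to $c'$, and from $c'$ to $a'$. What is left consists of whole cycles and whole double edges. Insert each of them, viewing a double edge as a cycle of length two, into one of the three trails.

A cell with three ports of weight $2$ was not contracted, so one of its three double edges is not in the tree. Both copies of that edge went into the same trail. In a triangular cell, the two ends at any port belong to different strands. Hence
\begin{itemize}
\item[(2)] if $K$ is triangular, then every triangular cell of the next level in $K$ has two strands lying in the same strand of $K$.
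\end{itemize}

\smallskip
Let $f$ be given by Lemma~\ref{lem:limit}. Every cell has a strand, so $f$ is onto.

Suppose $x\in S_m$. By $(*)$, exactly $w(x)$ division points are labelled $x$. At each later level the cells containing $x$ are collars, and each of their strands has an end at one of these division points. The lengths of strands tend to $0$, so $|f^{-1}(x)|=w(x)$. Every circle meets some $S_m$, so this also proves the last assertion of the proposition.

Suppose instead that $x\notin\bigcup S_m$, and let $K_n$ be the unique cell of level $n$ containing $x$. If $x$ had three preimages, then for all large $n$ they would lie in three different strands of $K_n$. In particular $K_{n+1}$ would not be a collar. By (1), $K_n$ would be triangular for all large $n$. This contradicts (2).
\end{proof}

\subsection{Continua without Cut Points}

\begin{prop}\label{prop:pet}
If $X$ has no cut point, then it has a $2$-factor.
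\end{prop}

\begin{proof}
Every edge of a finite bridgeless cubic multigraph lies in a perfect matching \cite{Sch}. Suppressing vertices of degree $2$ and taking complements of matchings, we obtain the following. Let $G$ be a finite connected bridgeless graph with degrees $2$ and $3$, and let $o$ be a vertex. Prescribe two edges at $o$, or possibly none if $o$ has degree $2$. Then some family of disjoint cycles covers all vertices of degree $3$ and uses exactly the prescribed edges at $o$. (If $G$ is a cycle, this is trivial.)

Take a defining sequence. Each $G(S_n)$ is bridgeless, because a bridge would be a cut point of $X$. Choose disjoint cycles in $G(S_0)$ covering its vertices of degree $3$. Given such a choice at level $n$, extend it into each cell $K$ by applying the statement above to $G(S_{n+1})$, with all cells outside $K$ identified to $o$ and loops deleted. The chosen edges form a set $Z$ as in Lemma~\ref{lem:circles}, and every cell of the sequence with three ports has two of them in $Z$. By Lemmas~\ref{lem:triod}(b) and~\ref{lem:test}(b), the resulting circles form a $2$-factor.
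\end{proof}

\section{Encoding Trees}\label{sec:B}

We now prove Theorem~(B). The idea is to modify Example~2 so that a lock can be opened, at the price of posing a new instance of the same problem inside it. A $2$-factor must then open an infinite nested sequence of locks.

\subsection{The Construction}

Let $\Delta$ be a closed round disc with three marked boundary points $l,r,u$. Choose similarities $\varphi_1,\dots,\varphi_4$, possibly reversing orientation, which map $\Delta$ onto pairwise disjoint discs in its interior. Write $l_i,r_i,u_i$ for the images of $l,r,u$ under $\varphi_i$. Let $\Theta$ be a plane graph in $\Delta$ with further vertices $p,q,v,v^*,u^*$ and with the edges
\[
ll_1,\ uu_2,\ rr_3;\qquad r_1l_2,\ r_2l_3;\qquad
u_1p,\ qu_3,\ pv,\ vq,\ pl_4,\ r_4q,\ vv^*,\ u_4u^* .
\]
It meets the small discs and the boundary of $\Delta$ only in the marked points. See Figure~\ref{fig}. The last eight edges together with the fourth disc form the \emph{switch}, which is attached to the rest only at $u_1$ and $u_3$. Also fix a triod $Y$ in $\Delta$ which meets the boundary exactly in its tips $l,r,u$.

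\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=0.85,
 disc/.style={draw,circle,fill=black!10,minimum size=7mm},
 dot/.style={circle,fill,inner sep=1.3pt}]
\node[disc] (A) at (-2.4,0) {$1$};
\node[disc] (B) at (0,2) {$2$};
\node[disc] (C) at (2.4,0) {$3$};
\node[disc] (D) at (0,-1.3) {$4$};
\node[dot,label=left:$l$] (l) at (-3.7,-0.6) {};
\node[dot,label=right:$r$] (r) at (3.7,-0.6) {};
\node[dot,label=right:$u$] (u) at (0,3) {};
\node[dot,label=below:$p$] (p) at (-1.1,-0.6) {};
\node[dot,label=below:$q$] (q) at (1.1,-0.6) {};
\node[dot,label=below:$v$] (v) at (0,0) {};
\node[dot,label=right:$v^*$] (vs) at (0,0.7) {};
\node[dot,label=right:$u^*$] (us) at (0,-2.3) {};
\draw (l)--(A)--(B)--(C)--(r) (B)--(u);
\draw (A)--(p)--(v)--(q)--(C) (p)--(D)--(q) (v)--(vs) (D)--(us);
\end{tikzpicture}
\caption{The graph $\Theta$ and the four discs.}\label{fig}
\end{figure}

For a finite word $s=i_1\dots i_n$ over $\{1,2,3,4\}$, put $|s|=n$ and $\varphi_s=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$. Fix $\kappa\colon\N\to\N$ taking every value infinitely often. Define finite sequences $\sigma(s)$ by
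\[
\sigma(\emptyset)=\emptyset,\qquad \sigma(si)=\sigma(s)\ \text{ for } i\le3,\qquad \sigma(s4)=\sigma(s)^\frown\kappa(|s|).
\]
Let $T$ be a tree. Call $s$ \emph{open} if $\sigma(s)\in T$. Call it \emph{terminal} if it is not open but all its proper initial segments are. Let $Q_T$ be the closure of
\[
\bigcup_{s\text{ open}}\varphi_s(\Theta)\ \cup\bigcup_{s\text{ terminal}}\varphi_s(Y).
\]
Taking the closure adds one \emph{limit point} $x_\xi$ for each infinite word $\xi$ all of whose finite initial segments are open.

Take a triangle in the plane and three disjoint copies of $\Delta$ outside it. Join each corner of the triangle by an edge to the point $u$ of its own copy, and attach pendant edges at the points $l$ and $r$ of each copy. Replace each copy of $\Delta$ by $Q_T$. Call the result $X_T^-$. Its \emph{segments} are the edges of this outer graph and of all the copies of $\Theta$ and $Y$. We use the same notation in each of the three copies.

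Finally, turn every segment into a \emph{necklace}. That is, choose pairwise disjoint closed subarcs of its interior with dense union, and complete each to a circle, a \emph{bead}, by adding a second arc. The added arcs are pairwise disjoint, form a null sequence, and meet the rest of the space only in their ends. We make this choice once for the outer graph, for $\Theta$ and for $Y$, avoiding the boundaries of the discs involved, and transport it by the similarities. The resulting space is $X_T$.

For $s$ open or terminal, the \emph{block} $K_s$ is $X_T\cap\varphi_s(\Delta)$.

\begin{lemma}\label{lem:XT}
The spaces $X_T^-$ and $X_T$ are subcubic continua, and every block is a cell whose ports are its three marked points. The continuum $X_T$ is graph-like and Eulerian, and depends continuously on $T$.
\end{lemma}

\begin{proof}
Filling in the discs $\varphi_s(\Delta)$ for the open words of length $n$ gives a decreasing sequence of continua with intersection $X_T$. So $X_T$ is a continuum. The same argument applies to $X_T^-$ and to the blocks. A limit point has a neighborhood base of blocks, each with three boundary points. All other points visibly have order at most $3$, and marked points are ports. No arc in a block passes through one of its three marked points, so the interior of the block is connected. Thus blocks are cells.

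Remove from $X_T$ the two open arcs of every bead. What remains is compact, and is a countable union of closed zero-dimensional sets, so it is zero-dimensional. Hence $X_T$ is graph-like. The beads partition its edges into circles, so it is Eulerian by \cite[Theorem~(B)]{EGP}.

Suppose $T$ and $T'$ agree on the finite set $\{\sigma(s):|s|\le n\}$. Then $X_T$ and $X_{T'}$ agree outside the discs of the open words of length $n$, and both meet each of these discs. This gives continuity.
\end{proof}

\subsection{From a Branch to a Curve}

\begin{lemma}\label{lem:branch}
If $T$ has an infinite branch $\beta$, then $X_T$ has a non-empty $2$-factor.
\end{lemma}

\begin{proof}
Call $s$ \emph{live} if $\sigma(s)$ is an initial segment of $\beta$. We select segments recursively. A port of a block counts as selected if the segment reaching it from outside is selected. We maintain:
\begin{itemize}
\item[$(\dagger)$] every block $K_s$ has none or two selected ports, and if $s$ is not live, then its selected ports are $\varphi_s(l)$ and $\varphi_s(r)$.
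\end{itemize}
In the outer graph select just the triangle. The empty word is live, so $(\dagger)$ holds for it. A terminal word $s$ is not live, and there we select the legs of $\varphi_s(Y)$ leading to its two selected ports.

Now let $s$ be open, and suppress $\varphi_s$ from the notation. Select those of $ll_1,uu_2,rr_3$ that start at a selected port. The blocks $K_{s1},K_{s2},K_{s3}$ are joined in a triangle by three connections: $r_1l_2$, $r_2l_3$ and the switch. Exactly two sets of connections give each of these blocks an even number of selected ports, and the two sets are complementary. One of them gives all three blocks two selected ports. If $s4$ is live, choose that set. Otherwise choose the set which omits the switch.

Always select $pv$ and $vq$. If the switch was chosen, also select $u_1p$ and $qu_3$. If it was not, select $pl_4$ and $r_4q$.

Then $(\dagger)$ holds for $s4$. If $s$ is not live, then neither is $s4$, so the chosen connections are $r_1l_2$ and $r_2l_3$. Hence $(\dagger)$ holds for $s1,s2,s3$ as well.

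Choose a defining sequence for $X_T^-$ whose cells of level $n$ are the sets $K_s\cap X_T^-$ for open $s$ of length $n$, together with short arcs and triods made from the finitely many remaining segments. Its ports on selected segments satisfy the hypothesis of Lemma~\ref{lem:circles}. A circle in $X_T^-$ that meets the interior of a segment contains that segment. So we obtain disjoint circles which contain all selected segments and miss the interiors of the others. Add the beads on all unselected segments. This gives a family $\C$ of pairwise disjoint circles in $X_T$.

Every point of order $3$, other than a limit point, lies in $\bigcup\C$. Consider a limit point $x_\xi$ which is the center of a triod. The letter $4$ occurs only finitely often in $\xi$, since otherwise $x_\xi$ would lie in arbitrarily small switches and have order at most $2$. So $\sigma(\xi|n)$ has a constant value $\tau$ for large $n$.

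If $\tau$ is not an initial segment of $\beta$, then by $(\dagger)$ all small blocks containing $x_\xi$ have selected ports. If it is, then so is $\tau^\frown\kappa(n)$ for infinitely many $n$. For all large such $n$, the block $K_{\xi|(n+1)}$ has selected ports. By Lemma~\ref{lem:test}(b), $\C$ is a $2$-factor.
\end{proof}

\subsection{From a Curve to a Branch}

On each of the three necklaces that join the outer triangle to a copy of $\Delta$, choose an inner point which is a port and a cut point of $X_T$. The part of $X_T$ beyond this point, including the point, is an \emph{arm}. Each arm is a subcubic continuum.

\begin{lemma}\label{lem:arm}
If an arm of $X_T$ has a $2$-factor $\C$, then $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Call a block of the arm \emph{idle} if none of its ports lies in $\bigcup\C$. The ports of $K_\emptyset$ are cut points of order $2$, so they lie on no circle, and $K_\emptyset$ is idle. It therefore suffices to prove the following.

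\smallskip
\noindent{\bf Claim:} {\it If $K_s$ is idle, then $\sigma(s)\in T$, and there is an idle block $K_{s'}$ such that $\sigma(s')$ extends $\sigma(s)$ by one term.}

By Lemma~\ref{lem:test}(a), some median $x$ of $K_s$ lies on a circle $C\in\C$. As $K_s$ is idle, $C\subseteq K_s$. The only median of a terminal block is the center of its copy of $Y$, and that point lies on no circle in the block. So $s$ is open, that is, $\sigma(s)\in T$.

The interior of a necklace, and that of the switch, has at most two boundary points, so it contains no median of $K_s$. Hence $x\in K_{si}$ for some $i\le3$. The word $si$ is open, and $x$ is a median of $K_{si}$ by Lemma~\ref{lem:triod}(b). Repeating this, we find blocks shrinking to $x$ whose words extend $s$ by letters from $\{1,2,3\}$. Let $K_t$ be the smallest of them that contains $C$. Then $\sigma(t)=\sigma(s)$.

Suppress $\varphi_t$ from the notation. The circle $C$ meets the interior of one of $K_{t1},K_{t2},K_{t3}$ without lying in it, and $C$ stays in $K_t$. So it runs once around the triangle formed by these three blocks. In particular it passes from $u_1$ to $p$, and from $q$ to $u_3$.

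The point $v$ is the only median of a small cell around it. So it lies on a circle of $\C$, by Lemma~\ref{lem:test}(a). That circle runs from $p$ through $v$ to $q$, and therefore equals $C$. Thus $C$ uses neither of the necklaces $pl_4$ and $r_4q$. Any other circle through $l_4$ or $r_4$ would contain $p$ or $q$, so it cannot belong to $\C$. No circle contains $u_4$. Hence $K_{t4}$ is idle, and $\sigma(t4)=\sigma(s)^\frown\kappa(|t|)$.
\end{proof}

\begin{proof}[Proof of Theorem~(B)]
The stated properties of $X_T$ are in Lemma~\ref{lem:XT}.

Assume (i). By Lemma~\ref{lem:branch} and Proposition~\ref{prop:suf}, there is an at most two-to-one loop onto $X_T$ for which some point has a single preimage. This gives (ii), and cutting $S^1$ at that preimage gives (iii).

Assume (ii) or (iii). In the first case cut $S^1$ at any point. In both cases we get a surjection $g\colon[0,1]\to X_T$ and an arm $A$, containing neither $g(0)$ nor $g(1)$, such that each point of $A$ has at most two preimages. The path $g$ must enter and leave $A$ through its single boundary point $a$. So $g^{-1}(a)=\{t_0,t_1\}$ with $t_0<t_1$, and $g([t_0,t_1])=A$. Identifying $t_0$ with $t_1$ gives an at most two-to-one loop onto $A$. By Theorem~(A) the arm has a $2$-factor, and Lemma~\ref{lem:arm} gives (i).

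Finally, let $J$ be $S^1$ or $[0,1]$, and consider the Polish space of continuous maps from $J$ to the Hilbert cube. For each $k$, the maps which identify three points at mutual distance at least $1/k$ form a closed set. So the at most two-to-one maps form a $G_\delta$ set. The map $f\mapsto f(J)$ is continuous, so their images form an analytic set. The trees with an infinite branch form a complete analytic set \cite[Theorem~27.1]{Kec}, and $T\mapsto X_T$ reduces it continuously to the set of images.
\end{proof}

\end{document}
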